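\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{definition}[prop]{Definition}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\Aut}{\mathrm{Aut}}

\begin{document}
\title[Gr\"unbaum's problem in rank four]{Gr\"unbaum's problem in rank four: locally toroidal polytopes of types $\{4,4,4\}$ and $\{3,6,3\}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gr\"unbaum's problem asks which universal locally toroidal regular polytopes exist and which of them are finite. In rank four it has remained open for the types $\{4,4,4\}$ and $\{3,6,3\}$. We prove the conjecture of McMullen and Schulte that completes the first type. We settle the second type for all parameters but one pair, and find a finite polytope that is missing from the known list. Up to duality, the only case left undecided in rank four is $\{\{3,6\}_{(3,0)},\{6,3\}_{(5,0)}\}$. Finally, we apply the halving operation to obtain infinite locally toroidal regular hypertopes.
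\end{abstract}

\maketitle

\section{Introduction}

The facets and vertex-figures of a convex polytope are spheres. In the 1970s, Gr\"unbaum~\cite{Gru} asked what happens when tori are allowed as well, and much of the theory of abstract regular polytopes grew out of this question. If some regular polytope has given facets $\PP_1$ and vertex-figures $\PP_2$, then there is a universal one, denoted by $\{\PP_1,\PP_2\}$. \emph{Gr\"unbaum's problem} is to decide when it exists and when it is finite, for $\PP_1$ and $\PP_2$ spherical or toroidal and not both spherical. Three chapters of the monograph of McMullen and Schulte~\cite{ARP} are devoted to it.

The same question has guided the study of regular hypertopes since their introduction by Fernandes, Leemans and Weiss~\cite{FLW}. Many hypertopes are derived from polytopes. In particular, Piedade and Tranchida~\cite{PT}, whose work is our starting point, showed that the halving operation produces a regular hypertope under two non-degeneracy conditions, and applied it to the cubic toroids. To do the same for locally toroidal polytopes, one must first know that these exist, and how their faces meet.

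Gr\"unbaum posed his problem in rank four. Up to duality there are seven Schl\"afli types, and five of them are completely understood \cite[Chapters 10 and 11]{ARP}. The other two are Problems 16 and 17 in the list of Schulte and Weiss~\cite{SW}. For the type $\{4,4,4\}$, the missing cases are $\{\{4,4\}_{(s,0)},\{4,4\}_{(t,0)}\}$ with $s,t$ odd and distinct. The pair $\{s,t\}=\{3,5\}$ is known to give a finite polytope \cite[Section 10C]{ARP}, and McMullen and Schulte conjectured that all other pairs give infinite ones \cite[p.~376]{ARP}. For the type $\{3,6,3\}$, the known results cover sparse sequences in which the two parameters are tied together, such as $(s,s),(s,0)$ and $(s,s),(3s,0)$ \cite[Sections 11E and 11H]{ARP}, and seven finite examples \cite[Table 1]{MPSW}.

Our goal is to treat these two types. We first confirm the conjecture.

\begin{thmalpha}\label{thm:A}
Let $s,t\geq 3$ be odd and distinct. The universal polytope $\{\{4,4\}_{(s,0)},\{4,4\}_{(t,0)}\}$ exists, and it is finite if and only if $\{s,t\}=\{3,5\}$.
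\end{thmalpha}

For the type $\{3,6,3\}$, each parameter is of the form $(s,0)$ with $s\geq2$ or $(s,s)$ with $s\geq 1$.

\begin{thmalpha}\label{thm:B}
Suppose that $\{\bs,\bt\}\neq\{(3,0),(5,0)\}$. The universal polytope $\{\{3,6\}_{\bs},\{6,3\}_{\bt}\}$ exists and is finite if $\bs,\bt$ form, in some order, a column of the table
\[
\begin{array}{c|c|c|c|c|c|c|c}
(1,1)&(1,1)&(2,0)&(2,0)&(3,0)&(3,0)&(3,0)&(2,2)\\
(1,1)&(3,0)&(2,0)&(2,2)&(3,0)&(2,2)&(4,0)&(2,2)
\end{array}.
\]
For any other pair, it does not exist if $\bs$ or $\bt$ is $(1,1)$ or $(2,0)$, and it exists and is infinite otherwise.
\end{thmalpha}

The first seven columns are the examples of \cite{MPSW}. We take them, and the pair $\{3,5\}$ in Theorem~\ref{thm:A}, from the literature. Everything else is proved here, without the use of a computer. We have not been able to decide either existence or finiteness for the excluded pair. Up to duality, it is the only case of Gr\"unbaum's problem that remains in rank four.

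In Section~\ref{sec:large}, we handle all but finitely many of the infinite polytopes by one curvature argument. Their groups are Dehn fillings of hyperbolic Coxeter groups. The theorems of Osin~\cite{Osin} and of Groves and Manning~\cite{GM} apply to such fillings when both parameters exceed an unspecified bound, and Goerner~\cite{Goerner} has studied the analogous question for tessellations by ideal Platonic solids. The explicit estimates from hyperbolic geometry \cite{Agol,Lackenby} need both tori to be long, which fails when one parameter is $(3,0)$. We therefore impose the vertex-figure first. This gives a CAT(0) complex in which the facets are flat planes, and we then do small cancellation over this complex, in the spirit of Wise~\cite{Wise}, with angles adapted to each type.

In Section~\ref{sec:small}, we deal with the small parameters of type $\{3,6,3\}$. There we use a quaternionic version of the Hermitian forms of \cite[Chapter 11]{ARP}, and a direct computation for the pair $(2,2),(2,2)$. Finally, in Section~\ref{sec:halving}, we verify the conditions of \cite{PT} and construct locally toroidal hypertopes.

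\section{Background}

\subsection{C-groups}
A group generated by involutions $\rho_0,\dots,\rho_{n-1}$ is a \emph{C-group} if
\[
\langle\rho_i\mid i\in I\rangle\cap\langle\rho_i\mid i\in J\rangle=\langle\rho_i\mid i\in I\cap J\rangle
\]
for all sets of indices $I,J$. It is a \emph{string C-group} if, in addition, $\rho_i$ and $\rho_j$ commute for $|i-j|\geq2$. String C-groups are exactly the automorphism groups of regular polytopes. A \emph{regular hypertope} is an incidence geometry which is thin, residually connected and flag-transitive, and regular polytopes are those whose diagram is a string.

We use two criteria for a group $G$ generated by involutions $\rho_0,\dots,\rho_3$ with the above commutation relations. First, if $\langle\rho_0,\rho_1,\rho_2\rangle$ and $\langle\rho_1,\rho_2,\rho_3\rangle$ are C-groups meeting in $\langle\rho_1,\rho_2\rangle$, then $G$ is a C-group \cite[2E16]{ARP}. Second, $G$ is a C-group if it maps onto a string C-group of rank four, generator to generator, injectively on one of these two subgroups \cite[2E17]{ARP}. The latter is the \emph{quotient criterion}.

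\subsection{Toroidal maps and universal polytopes}
Let $W=\langle\rho_0,\dots,\rho_3\rangle$ be the Coxeter group $[p,q,p]$, where $(p,q)$ is $(4,4)$ or $(3,6)$. It is generated by the reflections in the faces of a hyperbolic tetrahedron with two ideal vertices, whose stabilizers are $W_3=\langle\rho_0,\rho_1,\rho_2\rangle$ and $W_0=\langle\rho_1,\rho_2,\rho_3\rangle$.

The group $W_3$ is the symmetry group of the plane tessellation $\{p,q\}$ with vertex set $\ZZ[\zeta]$, where $\zeta=e^{2\pi i/q}$. For $\bs=(s_1,s_2)$ of the form $(s,0)$ or $(s,s)$, let $\Lambda_\bs\leq W_3$ be the group of translations by the ideal generated by $s_1+s_2\zeta$. These are the non-trivial normal subgroups of $W_3$ consisting of translations, and $W_3/\Lambda_\bs$ is the group of the toroidal map $\{p,q\}_\bs$. Reversing the order of the generators gives $\Lambda^*_\bt\leq W_0$ and the dual map $\{q,p\}_\bt$.

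Let $G_{\bs,\bt}$ be the quotient of $W$ by the normal closure of $\Lambda_\bs$ and $\Lambda^*_\bt$. The universal polytope
\[
\PP_{\bs,\bt}=\{\{p,q\}_\bs,\{q,p\}_\bt\}
\]
exists if and only if $W_3/\Lambda_\bs$ and $W_0/\Lambda^*_\bt$ embed in $G_{\bs,\bt}$ and meet there in $\langle\rho_1,\rho_2\rangle$. Its group is then $G_{\bs,\bt}$ \cite[Section 4A]{ARP}, and its dual is $\PP_{\bt,\bs}$.

A \emph{step} in the tessellation $\{p,q\}$ is a move between two vertices, possibly equal, of a common face. Let $\ell(\bs)$ be the least number of steps from a vertex to its image under a non-trivial element of $\Lambda_\bs$. Thus $\ell(s,0)=s$ for both types, and $\ell(s,s)=2s$ for the type $\{3,6\}$.

\subsection{Halving}\label{subsec:halving}
Consider the following conditions on a regular polytope $\PP$.
\begin{enumerate}
\item[$(B_1)$] Its vertices and edges form a simple graph.
\item[$(B_2)$] An edge lies in a face of rank at least two whenever both of its ends do.
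\end{enumerate}
By the main theorems of \cite{PT}, if both hold, then the coset geometry of $\langle\rho_0\rho_1\rho_0,\rho_1,\dots,\rho_{n-1}\rangle$ is a regular hypertope $H(\PP)$. This subgroup has index at most two in $\Aut(\PP)$.

\section{Large parameters}\label{sec:large}

Throughout this section, we are in one of the following three cases.
\begin{enumerate}
\item[$(C_1)$] The type is $\{4,4,4\}$, with $\bs=(s,0)$, $\bt=(t,0)$, $s\geq7$ and $t\geq3$.
\item[$(C_2)$] The type is $\{3,6,3\}$, with $\ell(\bs)\geq6$ and $\ell(\bt)\geq3$.
\item[$(C_3)$] The type is $\{3,6,3\}$, with $\bs=(s,0)$, $\bt=(t,0)$ and $s,t\geq4$.
\end{enumerate}
We call $(C_1)$ with $t=3$ the \emph{cubical case}. Let $\VV=\{q,p\}_\bt$, let $B=W_0/\Lambda^*_\bt$ be its group, and let $\hG$ be the quotient of $W$ by the normal closure of $\Lambda_\bt^*$ alone.

\subsection{A CAT(0) complex}
We begin with some properties of $\VV$. In case $(C_1)$, its vertex set is $\ZZ_t\times\ZZ_t$, and its faces are the sets $I\times J$, where $I$ and $J$ are pairs of consecutive elements. In the other cases, $\VV$ is covered by the tessellation by hexagons centred at the points of $\ZZ[\zeta]$. Consider the orthogonal projections onto the three lines $\mathbb{R}\zeta^j$, and put $m=3$ in case $(C_2)$ and $m=4$ in case $(C_3)$. Then:
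\begin{enumerate}
\item[$(P)$] Each projection of a hexagon has length $1$, each projection of an edge has length at most $1/2$, and each non-zero vector of $\Lambda^*_\bt$ has a projection of length at least $m$.
\end{enumerate}
Indeed, a shortest vector of the lattice $(t,0)$ has a projection of length $t$. Any other non-zero vector of $(t,0)$ or $(t,t)$ has length at least $t\sqrt3$, and so has a projection of length at least $3t/2$. In all three cases, the faces of $\VV$ are embedded and two of them meet in at most an edge. Outside the cubical case, the edge graph of $\VV$ has girth $q$.

\begin{lemma}\label{lem:K}
The group $\hG$ acts on a CAT(0) complex $K$ with the following properties.
\begin{enumerate}
\item The groups $B$, $\langle\rho_0,\rho_2,\rho_3\rangle$ and $\langle\rho_0,\rho_1,\rho_3\rangle$ embed in $\hG$. Their cosets are the vertices, edges and $2$-cells of $K$, and the $2$-cells are regular Euclidean $p$-gons.
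\item Outside the cubical case, $K$ has dimension two and each vertex link is the edge graph of $\VV$. In the cubical case, $K$ is a cube complex of dimension three, and the link is obtained from this graph by filling each row and each column of $\ZZ_3\times\ZZ_3$ with a triangle.
\item The group $W_3$ embeds in $\hG$ as the stabilizer of a convex subcomplex $F_0\cong\{p,q\}$. The translates of $F_0$ through a vertex correspond bijectively, by their links, to the faces of $\VV$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $\hG$ is the direct limit of the triangle of groups with the three vertex groups listed in (1), edge groups $\langle\rho_i,\rho_3\rangle$ for $i=0,1,2$, and face group $\langle\rho_3\rangle$. Give the triangle the shape of a barycentric triangle of a regular $p$-gon. The local developments are a $p$-gon, $p$ such polygons around an edge, and a vertex whose link is the edge graph of $\VV$. Outside the cubical case they are non-positively curved, since the girth is $q$. A simplex of groups with this property is developable, and its development is CAT(0) \cite[Theorem II.12.28]{BH}. This gives (1) and (2).

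In the cubical case, put $\rho_3'=\rho_2\rho_3\rho_2$. The element $\rho_1\rho'_3$ translates $\VV$ along a row, so it has order $3$. We use a barycentric tetrahedron of the cube instead, with the triangle above as one face. To the centre of the cube we attach $\langle\rho_0,\rho_1,\rho_3'\rangle\times\langle\rho_3\rangle=[4,3]\times C_2$. To the edges joining the centre to the three old vertices we attach, in order, $\langle\rho_1,\rho_3',\rho_3\rangle$, $\langle\rho_0,\rho_3',\rho_3\rangle$ and $\langle\rho_0,\rho_1,\rho_3\rangle$, and to the other new cells the intersections of these. All the new relations hold in $\hG$, so the direct limit is unchanged. The local developments are now those of a cube complex with the vertex link described in (2). This link is a flag complex, so the same theorem applies.

The $W_3$-translates of the base triangle define an equivariant map $\{p,q\}\to K$, which takes each vertex link onto the boundary of a face of $\VV$. Such a boundary is a full subcomplex of the link in case $(C_1)$, and a shortest cycle in the other cases. Hence the map is a local isometry, and so an embedding with convex image $F_0$ \cite[Proposition II.4.14]{BH}. The rest of (3) follows, because $W_3$ is transitive on the vertices of $F_0$ and the stabilizer in $B$ of the base face of $\VV$ is $\langle\rho_1,\rho_2\rangle$.
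\end{proof}

We call the translates of $F_0$ \emph{flats}, and the cells of top dimension \emph{blocks}. A \emph{tile} is a flat or a block. A non-empty intersection of two distinct tiles is a \emph{piece}. A piece is convex, and its link at each vertex is empty, a vertex or an edge. Therefore \emph{every piece is a single cell of dimension at most two}.

Every cell lies in a block. Since $K$ is simply connected, so is the simplicial complex whose simplices are the sets of vertices lying in a block. This has the following consequence.
\begin{enumerate}
\item[$(F)$] Suppose that the corners of a polygon are labelled by vertices of $K$, with consecutive labels in a common block. Then the polygon can be subdivided, with no new vertex on its boundary, and the labelling extended, so that the labels around each face lie in a block.
\end{enumerate}

For a flat $F=gF_0$, put $\Lambda_F=g\Lambda_\bs g^{-1}\leq\hG$. For a block $C$, put $\Lambda_C=1$. Let $N$ be the quotient of the free product of all the $\Lambda_F$ by the relations
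\begin{equation}\label{eq:N}
\lambda\cdot\lambda'\cdot\lambda^{-1}=(\lambda\lambda'\lambda^{-1})\qquad(\lambda\in\Lambda_F,\ \lambda'\in\Lambda_{F'}),
\end{equation}
where the right-hand side is read as an element of the factor $\Lambda_{\lambda F'}$. The group $N$ maps onto the kernel of $\hG\to G_{\bs,\bt}$, and thus acts on $K$. Each $\Lambda_F$ embeds in $N$, and $h\Lambda_Xh^{-1}=\Lambda_{hX}$ for all $h\in N$ and all tiles $X$. Most of this section is devoted to the next statement.

\begin{thm}\label{thm:key}
Let $X,X'$ be tiles and let $h\in N$. If $X'$ meets both $X$ and $hX$, then $h\in\Lambda_{X'}\Lambda_X$.
\end{thm}

\subsection{Labelled spheres}
We encode a counterexample by a variant of a van Kampen diagram. Let $\Sigma$ be a finite connected graph embedded in the sphere, possibly with loops and multiple edges. Suppose that it has a distinguished vertex $\infty$, of degree $k\in\{1,2\}$, that carries no loop. Puncture the sphere at $\infty$ and at one point of each face. The vertices other than $\infty$, the edges and the faces lift to the universal cover of the punctured sphere. Let $\Pi$ be the deck group.

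\begin{definition}
A \emph{labelled sphere} is such a graph $\Sigma$, with a homomorphism $\mu\colon\Pi\to N$ and a $\mu$-equivariant labelling of the lifted vertices by vertices of $K$ and of the lifted faces by tiles, such that for each lifted face with label $X$:
\begin{enumerate}
\item the labels of its vertices lie in $X$;
\item the image under $\mu$ of a generator of its stabilizer, called its \emph{monodromy}, lies in $\Lambda_X$.
\end{enumerate}
\end{definition}

When we speak of the labels around a vertex or a face of $\Sigma$, we fix one lift of it. A lift of a small circle around $\infty$ runs through faces with labels $X_i$, $i\in\ZZ$. Consecutive labels meet, and $X_{i+k}=hX_i$, where $h\in N$ is the image of that circle. The labelled sphere is \emph{good} if $h\in\Lambda_{X_{k-1}}\Lambda_{X_0}$, and \emph{bad} otherwise. Since $\Lambda_{X_k}=h\Lambda_{X_0}h^{-1}$, this does not depend on the choices made.

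If $\Sigma$ is a cycle, then it is good. Indeed, in that case the lifted face numbered $2$ is the image of the one numbered $0$ under the stabilizer of the one numbered $1$.

\begin{lemma}\label{lem:bad}
If Theorem~\ref{thm:key} fails, then there is a bad labelled sphere.
\end{lemma}

\begin{proof}
Let $X,X',h$ be a counterexample, and write $h=\lambda_1\cdots\lambda_n$ with $\lambda_j\in\Lambda_{F_j}$. Take disjoint discs $D_0,\dots,D_n$ in the sphere, with $\infty$ at the centre of $D_0$, and let $\mu$ send standard loops around them to $h,\lambda_1,\dots,\lambda_n$. For $j\geq1$, make $D_j$ a face labelled $F_j$, and label its lifted boundary by a $\lambda_j$-periodic edge path of $F_j$. Cut $D_0$ along two radii into faces labelled $X$ and $X'$, with trivial monodromy. Label its lifted boundary by an $h$-periodic edge path that runs in turn through $X,X',hX,\dots$. Join $D_0$ to the other discs by disjoint arcs, and label these by edge paths. What remains is a polygon labelled by a closed edge path, and we fill it using $(F)$.
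\end{proof}

\subsection{Minimal bad spheres}
Suppose from now on that bad labelled spheres exist. We choose one, $\Sigma$, for which the triple
\[
(\text{number of faces labelled by flats},\ \text{number of faces labelled by blocks},\ \text{number of edges})
\]
is lexicographically least. The neighbours of $\infty$ are the \emph{special} vertices, and the other vertices different from $\infty$ are \emph{ordinary}. A face is \emph{outer} if it has a corner at $\infty$, and \emph{inner} otherwise. Two tiles are \emph{nested} if one contains the other.

\begin{lemma}\label{lem:min}
The following hold in $\Sigma$.
\begin{enumerate}
\item If a face has two corners at a vertex $x\neq\infty$, then the face is outer and $x$ is special.
\item At a vertex $x\neq\infty$, two corners of distinct faces do not have nested labels.
\item At an ordinary vertex $x$, the label of the far end of an edge does not lie in all the tiles around $x$. In particular, $x$ has degree at least $3$.
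\item An inner face labelled by a flat has non-trivial monodromy, and each of its sides is a step in that flat.
\item An inner face labelled by a block has at least $p$ sides.
\item Special vertices have degree at least $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $X$ be the label of the face. A simple closed curve through the two corners splits $\Sigma$ into subgraphs $\Sigma_1\ni\infty$ and $\Sigma_2$, which meet only in $x$ and contain at least one edge each. Choose the curve so that the puncture of the face is on the side of $\infty$, and let $h'\in N$ be the image of the curve. Replacing $\Sigma_1$ by a single edge from $x$ to $\infty$ gives a labelled sphere with $k=1$, outer label $X$, and element $h'$ at $\infty$. If $\Sigma_1$ has more than one edge, this sphere is smaller than $\Sigma$, so $h'\in\Lambda_X$. We may then erase $\Sigma_2$ from $\Sigma$, as this only multiplies the monodromy of our face by an element of $\Lambda_X$. The result is bad and smaller than $\Sigma$, a contradiction. Hence $\Sigma_1$ is a single edge, which proves (1).

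(2) Suppose that the labels are nested, and let $X$ be the larger. Pull $x$ apart into two vertices, so that the two faces merge. The graph stays connected because the faces are distinct. Join their punctures by an arc through the gap, regard this arc as one puncture, and label the new face by $X$. Its monodromy is a product of two elements of $\Lambda_X$, and its vertices are labelled by $\Lambda_X$-translates of vertices of $X$. We obtain a smaller labelled sphere.

It remains to see that this sphere is bad when the label of an outer face has grown from a block $C$ to a flat $F$. Changing one label at a time, it suffices to show that if a tile $X'$ meets $C$ and $hC$, and $h=\lambda'\lambda\in\Lambda_{X'}\Lambda_F$, then $h\in\Lambda_{X'}$. This is clear if $X'=F$. Otherwise the piece $X'\cap F$ meets both $C$ and $\lambda C$. Then $\lambda$ moves a vertex by at most two steps, so $\lambda=1$.

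(3) There is no loop at $x$, for the face bordering it on the side of $\infty$ would contradict (1). If the statement failed for some edge, we could contract that edge and keep the label of its far end.

(4) By (1), an inner face is bounded by a simple cycle. By (2), the labels of the ends of each side lie in a piece. If the monodromy were trivial, then $(F)$ would replace the face by faces labelled by blocks.

(5) The monodromy of such a face is trivial. The tiles across its sides meet the block in pieces, and consecutive pieces intersect. If there are at most two sides, all these pieces have a common vertex $v$. The same is true for three sides when $p=4$, because pairwise intersecting faces of a square or a cube have a common vertex. Put a new vertex labelled $v$ in the face, join it to the corners, and erase the sides. This removes a face, a contradiction.

(6) Suppose that a special vertex has degree $1$. If $k=1$, then $\Sigma$ is a single edge and $h^{\pm1}$ is the monodromy of its only face, so $\Sigma$ is good. If $k=2$, the labels on the two sides of its edge agree, and erasing the vertex and its edge leaves a smaller bad sphere.
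\end{proof}

By (1) and (2), the tiles around an ordinary vertex are pairwise non-nested. By (3), the links of consecutive ones intersect.

We shall give each corner of $\Sigma$ an \emph{angle} $\theta\in(0,\pi)$, and call $\pi-\theta$ its \emph{exterior angle}. The \emph{curvature} of a vertex is $2\pi$ minus the sum of its angles, and that of a face is $2\pi$ minus the sum of its exterior angles. By Euler's formula, the total curvature is $4\pi$. All corners at $\infty$ and at special vertices receive the angle $\pi/3$.

\subsection{Angles for the type $\{4,4,4\}$}
We first describe the vertices of degree three.

\begin{lemma}\label{lem:deg3}
In case $(C_1)$, let $x$ be an ordinary vertex of degree $3$. Then at most one tile around $x$ is a block, and this can occur only in the cubical case. In the cubical case, let $F$ be a flat around $x$. The other two tiles meet $F$ in two distinct squares with a common edge if and only if one of them is a block.
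\end{lemma}

\begin{proof}
We identify the three tiles with their links at the label of $x$. They intersect pairwise, and by Lemma~\ref{lem:min}(3), the intersection of two of them is never contained in the third.

Let $t\geq4$. Each link is a product of two sets, each a vertex or an edge of the $t$-cycle. As this cycle has no triangle, the three links have a common vertex. The link of a block is an edge, and it would meet each of the others in that vertex alone, which is impossible.

Let $t=3$, so that the link of a block is a row or a column. Three such lines cannot intersect pairwise. A set $I\times J$ that meets a row and a column contains their intersection. So there is at most one block. Let $F=I\times J$.

Suppose that the other tiles are a block $\{r\}\times\ZZ_3$ and a flat $I'\times J'$. Then $r\in I\cap I'$. The intersection of the two flats is not contained in the block, so $I=I'$, and $J\cap J'$ is a single element $j$. Hence $F$ meets the other tiles in $\{r\}\times J$ and $I\times\{j\}$, which are the links of two squares with a common edge. Conversely, two flats meeting $F$ in this way would be of the form $I\times J'$ and $I''\times J$, and their intersection would lie in $F$.
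\end{proof}

\begin{prop}\label{prop:444}
In case $(C_1)$, there are angles for which all ordinary vertices and inner faces have non-positive curvature.
\end{prop}

\begin{proof}
At an ordinary vertex of degree at least $4$, let all angles be $\pi/2$. At one of degree $3$ without a block, let all angles be $2\pi/3$. At one of degree $3$ with a block, give $\pi/2$ to the block and $3\pi/4$ to each flat. The vertices then have non-positive curvature. So do the inner faces labelled by blocks, by Lemma~\ref{lem:min}(5).

Consider an inner face labelled by a flat $F$, with $n$ sides and monodromy $\lambda$. We have $n\geq s\geq7$, and all exterior angles are at least $\pi/4$. Their sum is at least $2\pi$ if $n\geq8$, or if one of them is at least $\pi/2$. So assume that $n=s=7$ and that all seven vertices are ordinary of degree $3$. Let $j$ be the number of sides with a block across them. No two of these are consecutive, so $j\leq3$. The sum of the exterior angles is $2j\cdot\pi/4+(7-2j)\pi/3$, which is at least $2\pi$ if $j\leq2$.

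Suppose that $j=3$, so that we are in the cubical case. Let $P_i$ be the piece along the $i$-th lifted side, where $P_{i+7}=\lambda P_i$, numbered so that the blocks lie across sides $2$, $4$ and $6$. By Lemma~\ref{lem:deg3}, the pieces $P_1,\dots,P_7$ are squares, each sharing an edge with the next. We may choose coordinates in $F$ so that $\lambda=(7,y)$ with $y\in7\ZZ$. Each of the seven steps increases the first coordinate by exactly one. Hence $P_1,\dots,P_7$ lie in consecutive columns of $F$, and therefore in one row. Since $P_8=\lambda P_1$ meets $P_7$, we get $y=0$. Thus $P_7$ and $P_8$ are distinct squares with a common edge. There is no block at the vertex between sides $7$ and $8$, so this contradicts Lemma~\ref{lem:deg3}.
\end{proof}

\subsection{Angles for the type $\{3,6,3\}$}
Here the links of flats and of blocks are the hexagons and the edges of $\VV$.

\begin{lemma}\label{lem:hex}
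In case $(C_2)$ or $(C_3)$, let $x$ be an ordinary vertex with $f$ flats and $b$ blocks around it.
\begin{enumerate}
\item If $b\geq1$, then $f+b/2\geq m$ or $f+b\geq6$.
\item In case $(C_3)$, suppose that $x$ has degree $3$. Then $b=0$. In each of the three flats, the boundary of the face turns by $\pi/3$ at $x$, and the pieces along its two sides at $x$ are triangles lying on the side towards which it turns.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L_1,\dots,L_d$ be the links of the tiles around $x$, in cyclic order. Pieces are simplices, so the far end of the edge between the $i$-th and the $(i+1)$-st tile gives a vertex $u_i\in L_i\cap L_{i+1}$. No $u_i$ lies in all the $L_j$. Joining $u_{i-1}$ to $u_i$ by a shortest path in $L_i$, for each $i$, gives a closed walk in $\VV$. We lift it, together with the $L_i$, to the hexagonal tessellation. If the lift is not closed, then $f+b/2\geq m$ by $(P)$.

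(1) We may suppose that the lift is closed. We claim that some $L_i$ is an edge with $u_{i-1}\neq u_i$. Indeed, let $L_i$ be an edge with $u_{i-1}=u_i=u$. Only one hexagon through $u$ does not contain $L_i$, and it contains the other two edges at $u$. As $L_{i-1},L_i,L_{i+1}$ are pairwise non-nested, they must be the three edges at $u$. If the claim failed, repeating this argument would show that all the $L_j$ contain $u$.

No other $L_j$ contains the edge given by the claim, so the walk traverses it exactly once. The lifted walk therefore has non-zero winding number around one of the two hexagons on that edge, and this hexagon is not one of the lifted $L_j$. From its centre, every other hexagon, and so every edge, is seen under an angle of at most $\pi/3$. Hence $d\geq6$.

(2) By (1) we have $b=0$, and the lift is closed since $3<m$. Three pairwise adjacent hexagons of the plane share a vertex $u$. As $u_i\neq u$, the edge $L_i\cap L_{i+1}$ is $\{u,u_i\}$. So $u_{i-1},u,u_i$ are consecutive in $L_i$, and both pieces contain $u$. This is the assertion.
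\end{proof}

\begin{prop}\label{prop:363}
In cases $(C_2)$ and $(C_3)$, there are angles for which all ordinary vertices and inner faces have non-positive curvature.
\end{prop}

\begin{proof}
Give the angle $\pi/3$ to every corner labelled by a block. By Lemma~\ref{lem:min}(5), the inner faces labelled by blocks have non-positive curvature.

In case $(C_2)$, give $2\pi/3$ to the other corners at ordinary vertices. Lemma~\ref{lem:hex}(1) and Lemma~\ref{lem:min}(3) show that $2f+b\geq6$, so the angles at such a vertex add up to at least $2\pi$. An inner face labelled by a flat has at least $\ell(\bs)\geq6$ corners, each with exterior angle at least $\pi/3$.

In case $(C_3)$, give the other corners at ordinary vertices the angle $2\pi/3$ if the degree is $3$, and $\pi/2$ otherwise. If $b\geq1$, then $3f+2b\geq12$ by Lemma~\ref{lem:hex}(1). So all ordinary vertices have non-positive curvature.

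Consider an inner face labelled by a flat, with $n\geq4$ sides. Call a corner \emph{wide} if its angle is $2\pi/3$. Wide corners have exterior angle $\pi/3$ and the others at least $\pi/2$, so we may assume that $n\leq5$. After a rotation, the monodromy is then the translation by $s\in\{4,5\}$. By Lemma~\ref{lem:hex}(2), the boundary turns by $\pi/3$ at a wide corner. If all steps are $0$ or $1$, there is no wide corner and we are done. Otherwise $n=5$, $s=4$, and the steps are $1,1,1,\zeta,\bar\zeta$ in some order. Each wide corner then lies between a step $1$ and a non-real step. The two ends of a non-real step cannot both be wide: the turns would be in opposite directions, and the piece along that step lies on one side only. So there are at most two wide corners, and the exterior angles add up to at least $3\pi/2+2\pi/3>2\pi$.
\end{proof}

\subsection{Main result}
We can now count the curvature.

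\begin{proof}[Proof of Theorem~\ref{thm:key}]
Suppose that the theorem fails, and give a minimal bad sphere $\Sigma$ the angles of Proposition~\ref{prop:444} or~\ref{prop:363}. Call $\infty$, the special vertices and the outer faces \emph{exceptional}. Their total curvature is at least $4\pi$. Let $e$ be their number, and let $c$ be the number of corners whose vertex and face are both exceptional. Their total curvature is then at most $2\pi e-\pi c$, with equality only if they have no other corners. All corners next to an edge at $\infty$ count towards $c$. We use Lemma~\ref{lem:min}(6), and the fact that $\Sigma$ is not a cycle.

If $k=1$, then $e=3$ and $c\geq3$. If $k=2$ and there is one special vertex, this vertex has degree at least $3$, so $e\leq4$ and $c\geq5$. In both cases we get at most $3\pi$. If there are two special vertices, then $e\leq5$ and $c\geq6$, so equality holds throughout. Both special vertices then have degree $2$, and no outer face has a corner at an ordinary vertex. Thus $\Sigma$ is a triangle, a contradiction.
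\end{proof}

The isomorphism and the retraction in the next proof are a form of the Cohen--Lyndon property, which Sun~\cite{Sun} established for sufficiently deep Dehn fillings.

\begin{thm}\label{thm:large}
In cases $(C_1)$, $(C_2)$ and $(C_3)$, the polytope $\PP_{\bs,\bt}$ exists and is infinite.
\end{thm}

\begin{proof}
Taking $X'=X$ in Theorem~\ref{thm:key}, we see that $X\cap hX\neq\emptyset$ implies $h\in\Lambda_X$. Applied to blocks, this shows that $N$ acts freely on the vertices of $K$. Hence $N$ is isomorphic to the kernel of $\hG\to G_{\bs,\bt}$, and $N\cap B=1$. Applied to $F_0$, it gives $N\cap W_3=\Lambda_\bs$. So both toroidal groups embed in $G_{\bs,\bt}$. Suppose that $g\in W_3$ and $g'\in B$ have the same image, and put $h=gg'^{-1}\in N$. For the base vertex $v$, we have $hv=gv\in F_0\cap hF_0$. Thus $h\in\Lambda_\bs$, and $g'\in W_3\cap B=\langle\rho_1,\rho_2\rangle$. This proves existence.

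Define $r\colon N\to\Lambda_\bs$ as follows. If $F=hF_0$ with $h\in N$, put $r(\lambda)=h^{-1}\lambda h$ for $\lambda\in\Lambda_F$. This does not depend on $h$, since the stabilizer of $F_0$ in $N$ is the abelian group $\Lambda_\bs$. On the other $\Lambda_F$, let $r$ be trivial. The relations~\eqref{eq:N} are respected, so $r$ is a homomorphism.

Suppose that $G_{\bs,\bt}$ is finite, and let $\Omega$ be the kernel of $W\to G_{\bs,\bt}$. The finite parabolic subgroups of $W$ embed in the C-group $G_{\bs,\bt}$, so $\Omega$ is torsion-free. It preserves the orientation of $\mathbb{H}^3$, as its generators do. Removing the cusps from $\Omega\backslash\mathbb{H}^3$ gives a compact oriented $3$-manifold $M$. Its boundary has one torus for each vertex and one for each facet of $\PP_{\bs,\bt}$, and their fundamental groups are conjugates of $\Lambda_\bt^*$ and $\Lambda_\bs$. The facets are the $N$-orbits of flats. So the composite $\Omega\to N\to\Lambda_\bs\cong\ZZ^2$ is an isomorphism on the group of one boundary torus and is trivial on all the others. It is induced by a map from $M$ to a torus, whose restriction to $\partial M$ has degree $\pm1$. This is impossible, because $\partial M$ is null-homologous in $M$.
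\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By duality, assume that $s>t$. Either $(s,t)=(5,3)$, which is the known finite case \cite[Section 10C]{ARP}, or we are in case $(C_1)$.
\end{proof}

\section{Small parameters of type $\{3,6,3\}$}\label{sec:small}

In this section $W=[3,6,3]$. As in \cite[Section 11E]{ARP}, we use the reflections
\[
a=\rho_0,\qquad b_1=\rho_1,\qquad b_2=\rho_2b_1\rho_2,\qquad b_3=\rho_3b_2\rho_3.
\]
They generate a Coxeter group $T$ in which the product of any two generators has order $3$. We have $W=T\rtimes\langle\rho_2,\rho_3\rangle$, where $\langle\rho_2,\rho_3\rangle\cong S_3$ fixes $a$ and permutes the $b_i$. The elements $x_i=ab_i$ have order $3$ and generate a subgroup of index $2$ in $T$.

In the plane of $W_3$, the mirrors of $a,b_1,b_2$ bound an equilateral triangle of side $1/\sqrt3$. In the plane of $W_0$, those of $b_1,b_2,b_3$ bound one of side $1$. Hence we have translations of the following types:
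\begin{itemize}
\item in $W_3$, the elements $ab_1b_2b_1$ and $x_1x_2$ have type $(1,0)$, and $(ab_1b_2)^2=x_1x_2^{-1}x_1^{-1}x_2$ has type $(1,1)$;
\item in $W_0$, the element $b_1b_2b_3b_2$ has type $(1,1)$, and $(b_1b_2b_3)^2$ has type $(3,0)$.
\end{itemize}
In a quotient of $W$, any relation between $a$ and the $b_i$ remains true when the indices are permuted.

\subsection{The two smallest facets}
These facets leave little choice for the vertex-figure.

\begin{lemma}\label{lem:collapse}
Suppose that $\PP_{\bs,\bt}$ exists. If $\bs=(1,1)$, then $\bt$ is $(1,1)$ or $(3,0)$. If $\bs=(2,0)$, then $\bt$ is $(2,0)$ or $(2,2)$.
\end{lemma}

\begin{proof}
If $\bs=(1,1)$, the $x_i$ commute in $G_{\bs,\bt}$. As $a$ inverts each of them, every element of $a\langle x_1,x_2,x_3\rangle$ has trivial square. Thus $(b_1b_2b_3)^2=1$, and $\Lambda^*_\bt$ contains $\Lambda^*_{(3,0)}$. This gives the first assertion.

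If $\bs=(2,0)$, then $x_i^3=(x_ix_j)^2=1$ for $i\neq j$. This is Carmichael's presentation of $A_5$ \cite[Section 6.3]{CM}. So the quotient of $T$ by these relations has order at most $120$, and it is $S_5$, with $a=(4\,5)$ and $b_i=(i\,5)$. There $(b_1b_2b_3b_2)^2=1$. Hence $\bt$ is $(2,2)$, $(2,0)$ or $(1,1)$, and the dual of the first assertion excludes $(1,1)$.
\end{proof}

\subsection{Quaternionic reflections}
Two more infinite polytopes come from a linear representation.

\begin{prop}\label{prop:quat}
For $s\in\{4,5\}$, the polytope $\PP_{(s,0),(2,2)}$ exists and is infinite.
\end{prop}

\begin{proof}
We have $G_{(s,0),(2,2)}=\overline T\rtimes S_3$, where $\overline T$ is the quotient of $T$ by the relations $(ab_ib_jb_i)^s=(b_kb_ib_jb_i)^2=1$ for $\{i,j,k\}=\{1,2,3\}$. Since $0\leq\cos(2\pi/s)<1/2$, there are unit quaternions $q_1,q_2,q_3$ whose pairwise Euclidean inner products are $-\cos(2\pi/s)$. On the right quaternionic vector space $V$ with basis $e_0,\dots,e_3$, define a Hermitian form by
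\[
(e_0,e_0)=(e_i,e_i)=2,\qquad (e_i,e_j)=1,\qquad (e_0,e_i)=q_i\qquad(1\leq i,j\leq3,\ i\neq j).
\]
A vector $e$ with $(e,e)=2$ defines the reflection $v\mapsto v-e(e,v)$. If two such vectors satisfy $|(e,e')|=2\cos(\pi/n)$ with $n\geq 2$, the product of their reflections has order $n$. Let $a$ and $b_i$ act as the reflections in $e_0$ and $e_i$. Then $b_ib_jb_i$ is the reflection in $e_i-e_j$, and
\[
(e_k,e_i-e_j)=0,\qquad |(e_0,e_i-e_j)|=|q_i-q_j|=2\cos(\pi/s).
\]
So we have a representation of $\overline T$.

In it, $\langle b_1,b_2,b_3\rangle$ acts as $S_4$. Hence the group of $\{6,3\}_{(2,2)}$, of order $144$, embeds in $\overline T\rtimes S_3$. Also, the unit translations of $W_3$ have order exactly $s$. If the kernel of $W_3\to\overline T\rtimes S_3$ contained an element other than a translation, a commutator with a unit translation would give a translation of length $1$, $\sqrt3$ or $2$ in the kernel. The unit translations would then have order at most $3$. So the kernel is a lattice containing $\Lambda_{(s,0)}$. As $3\nmid s$, it is of the form $\Lambda_{(s',0)}$, and $s'=s$.

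The group $\langle a,b_1,b_2\rangle$ acts trivially on $V/\langle e_0,e_1,e_2\rangle$, and $b_3$ does not. Since $S_3$ is maximal in $S_4$, it follows that $\langle a,b_1,b_2\rangle\cap\langle b_1,b_2,b_3\rangle=\langle b_1,b_2\rangle$ in $\overline T$. Therefore $\langle a,b_1,b_2\rangle\rtimes\langle\rho_2\rangle$ and $\langle b_1,b_2,b_3\rangle\rtimes S_3$ meet in $\langle\rho_1,\rho_2\rangle$, and the polytope exists.

The component $e$ of $e_0$ orthogonal to $e_1,e_2,e_3$ satisfies
\[
(e,e)=2-3+\tfrac14|q_1+q_2+q_3|^2=-1+\tfrac14\bigl(3-6\cos(2\pi/s)\bigr)<0.
\]
If $\overline T$ were finite, it would also preserve a positive definite form. Diagonalizing our form with respect to it would give an invariant negative definite subspace $V_-\neq0$. This subspace contains no $e_i$, so invariance under the reflections makes it orthogonal to all of $e_0,\dots,e_3$, and hence to itself. This is absurd, so $\overline T$ is infinite.
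\end{proof}

\subsection{An eighth finite polytope}
For elements $g,g'$ of a group, write $g\sim g'$ if $(gg'^{-1})^2=1$. This is equivalent to $g'\sim g$ and to $g^{-1}\sim g'^{-1}$. We shall often use that, when $y^2=1$, we have $(yg)^2=1$ if and only if $y$ inverts $g$.

\begin{lemma}\label{lem:L}
The following group is finite:
\[
L=\langle\, g_i\ (i\in\ZZ_4)\mid g_i^3=1,\ g_i\sim g_{i+1},\ g_1g_2\sim g_3g_4,\ g_2g_3\sim g_4g_1\,\rangle.
\]
\end{lemma}

\begin{proof}
Put $\alpha=g_1^{-1}g_3$, $\beta=g_2^{-1}g_4$, $\gamma=g_3g_1^{-1}$ and $\delta=g_2g_4^{-1}$. The last two relations are equivalent to
\begin{equation}\label{eq:inv}
(\alpha^{-1}\delta)^2=(\gamma\beta^{-1})^2=1.
\end{equation}
Let $y=g_1^{-1}g_2$. The elements $y$, $y\alpha=g_2^{-1}g_3$, $y\beta=g_1^{-1}g_4$ and $\alpha^{-1}y\beta=g_3^{-1}g_4$ have trivial square. So $y$ inverts $\alpha$, $\beta$ and $\alpha\beta$, whence $\alpha$ and $\beta$ commute. It follows that
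\begin{equation}\label{eq:conj}
g_1\alpha g_1^{-1}=\gamma,\qquad g_1\beta g_1^{-1}=\delta,\qquad g_2\alpha g_2^{-1}=\gamma^{-1},\qquad g_2\beta g_2^{-1}=\delta^{-1},
\end{equation}
so $\gamma$ and $\delta$ commute too. From $(g_1\alpha)^3=(g_2\beta)^3=1$ we get $g_1^{-1}\alpha g_1=\gamma^{-1}\alpha^{-1}$ and $g_2^{-1}\beta g_2=\delta\beta^{-1}$. Thus $g_1$ normalizes $\langle\alpha,\gamma\rangle$ and $g_2$ normalizes $\langle\beta,\delta\rangle$. Put
\[
u=\alpha\beta^2,\qquad u'=\beta\alpha^{-2},\qquad w=\gamma\delta^2,\qquad w'=\delta\gamma^{-2}.
\]
The group $L$ has automorphisms $\sigma\colon g_i\mapsto g_{i+1}$ and $\tau\colon g_i\mapsto g_{-i}^{-1}$. They send $(\alpha,\beta,\gamma,\delta)$ to $(\beta,\alpha^{-1},\delta^{-1},\gamma)$ and to $(\gamma,\delta,\alpha,\beta)$, respectively.

\emph{Step 1: a finite central subgroup.}
Conjugating $(\alpha^{-1}\delta)^2=1$ by $g_1^{-1}$ gives $(\alpha\gamma\beta)^2=1$, and so $(\gamma\beta^{-1}u)^2=1$. By~\eqref{eq:inv}, the element $\gamma\beta^{-1}$ inverts $u$. Since $\beta$ commutes with $u$, we obtain, using $\sigma$ and $\tau$, that
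\begin{equation}\label{eq:inverts}
\gamma\text{ inverts }u,\qquad\delta\text{ inverts }u',\qquad\alpha\text{ inverts }w,\qquad\beta\text{ inverts }w'.
\end{equation}
Hence $\beta$ and $\gamma$ normalize $U=\langle u,w'\rangle$, and their squares centralize it. So $\alpha=u\beta^{-2}$, $\delta=w'\gamma^2$ and $w=\gamma^5w'^2$ act on $U$ as $u$, $w'$ and $\gamma w'^2$ do. In $\Aut(U)$, the relations $(\alpha^{-1}\delta)^2=1$ and $\alpha w\alpha^{-1}=w^{-1}$ therefore become
\[
(u^{-1}w')^2=(u^{-1}w'^2)^2=1.
\]
Thus $u^{-1}w'$ inverts $w'$ in $\Aut(U)$, and $u^{-1}=(u^{-1}w')w'^{-1}$ has trivial square there. In other words, $u^2$ commutes with $w'$ in $L$. The automorphism $\tau\sigma$ exchanges $u$ and $w'$, so $w'^2$ commutes with $u$. Consequently $w=\gamma^5w'^2$ inverts $u$, and by $\tau$, also $u$ inverts $w$. This forces $u^2=w^2$ and $u^4=1$.

By~\eqref{eq:conj}, each of $g_1$, $g_2$, $g_3=g_1\alpha$ and $g_4=g_2\beta$ conjugates $u$ to $w^{\pm1}$. So $u^2$ is central in $L$. By $\sigma$, the element $u'^2=w'^2$ is also central, of order at most $2$. We factor out these two elements, and assume from now on that $u^2=u'^2=w^2=w'^2=1$.

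\emph{Step 2: a finite normal subgroup.}
We now have $\alpha^5=u$, $\beta^5=u'$, $\gamma^5=w$ and $\delta^5=w'$. Also $\beta^2=\alpha^4$ and $\delta^2=\gamma^4$, so we may put
\[
E=\langle\alpha^2,\gamma^2\rangle=\langle\beta^2,\delta^2\rangle.
\]
By~\eqref{eq:inverts}, the elements $u,w$ are central in $\langle\alpha,\gamma\rangle=E\langle u,w\rangle$. Hence $E$ is the subgroup generated by all squares in $\langle\alpha,\gamma\rangle$, and it is normalized by $g_1$ and $\alpha$. In the same way $u',w'$ are central in $\langle\beta,\delta\rangle$, and $E$ is normalized by $g_2$ and $\beta$. So $E$ is normal in $L$, and it centralizes $J=\langle u,u',w,w'\rangle$.

The group $EJ/J$ is generated by $\alpha$ and $\gamma$, and there $\beta=\alpha^2$ and $\delta=\gamma^2$. It thus satisfies
\[
\alpha^5=(\gamma^{-1}\alpha^2)^2=(\alpha^{-1}\gamma^2)^2=1.
\]
It is also generated by $x=\gamma^{-1}\alpha^2$ and $z=\alpha x$. We have $x^2=1$ and $\alpha^{-1}\gamma^2=z^2xz$, so $x$ inverts $z^3$. Then $\alpha=zx$ inverts $z^3$ and has odd order, so $z^6=1$. Modulo the normal subgroup $\langle z^3\rangle$, we get the relations $x^2=z^3=(zx)^5=1$ of $A_5$. Hence $EJ/J$ is finite, and the central subgroup $E\cap J$ has finite index in $E$. By Schur's theorem, $E$ has finite commutator subgroup. As $E$ is generated by two elements of finite order, it is finite.

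\emph{Step 3: the quotient.}
In $L/E$ we have $g_i^3=(g_i^{-1}g_j)^2=1$ for all $i\neq j$. These relations define the rotation subgroup of the affine Coxeter group $\widetilde D_4=\langle s_0,\dots,s_4\rangle$, where $s_0$ is the central node and $g_i=s_0s_i$. Realize $s_0,\dots,s_4$ as the reflections of $\mathbb{R}^4$ in the hyperplanes $\xi_2=\xi_3$, $\xi_1=\xi_2$, $\xi_3=\xi_4$, $\xi_1+\xi_2=1$ and $\xi_3+\xi_4=0$. Then $\alpha^{-1}\delta=s_3s_1s_0s_2s_4s_0$ is the map
\[
(\xi_1,\xi_2,\xi_3,\xi_4)\mapsto(1-\xi_1,\,1+\xi_2,\,\xi_3,\,-\xi_4).
\]
Its square is a non-trivial translation along a coordinate axis, and the conjugates of this translation by rotations generate a subgroup of finite index. By~\eqref{eq:inv}, the group $L/E$ is finite.
\end{proof}

\begin{prop}\label{prop:2222}
The polytope $\PP_{(2,2),(2,2)}$ exists and is finite.
\end{prop}

\begin{proof}
The group $G=G_{(2,2),(2,2)}$ maps onto the groups of the known polytope $\PP_{(2,0),(2,2)}$ and of its dual. So both toroidal groups embed in $G$, and the polytope exists by the quotient criterion.

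In $G$, the facet relation reads $x_ix_j^{-1}\sim x_j^{-1}x_i$. The vertex-figure relation, conjugated by $a$, reads $x_1x_2^{-1}\sim x_2x_3^{-1}$. Put
\[
g_1=x_2^{-1}x_1,\qquad g_2=x_1x_2^{-1},\qquad g_3=x_2x_3^{-1},\qquad g_4=x_3^{-1}x_2.
\]
These elements are conjugate to products $b_ib_j$, so $g_i^3=1$. Conjugation by $x_2$ permutes cyclically the elements $g_1,g_2,(g_1g_2)^{-1}$, and likewise $g_4,g_3,(g_3g_4)^{-1}$. So $g_2\sim g_3$ implies $g_1\sim g_4$ and $g_1g_2\sim g_3g_4$. The facet relations give $g_1\sim g_2$, $g_3\sim g_4$ and $g_2g_3\sim g_4g_1$. By Lemma~\ref{lem:L}, the subgroup $\langle g_1,\dots,g_4\rangle$ is finite. It is normalized by $x_2$, so it has index at most $3$ in $\langle x_1,x_2,x_3\rangle$, and at most $36$ in $G$.
\end{proof}

\subsection{Main result}
It remains to collect the cases.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The first seven columns give finite polytopes by \cite[Table 1]{MPSW}, and the last one by Proposition~\ref{prop:2222}. Lemma~\ref{lem:collapse} and duality give the statement on non-existence. In the remaining cases $\ell(\bs),\ell(\bt)\geq3$. If one of these numbers is at least $6$, we are in case $(C_2)$ up to duality, and Theorem~\ref{thm:large} applies. Otherwise both parameters are among $(3,0)$, $(2,2)$, $(4,0)$ and $(5,0)$. Of these ten unordered pairs, four are in the table and one is excluded. The three pairs formed from $(4,0)$ and $(5,0)$ fall under $(C_3)$, and the last two under Proposition~\ref{prop:quat}.
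\end{proof}

\section{Regular hypertopes from locally toroidal polytopes}\label{sec:halving}

Theorem~\ref{thm:key} gives more than the intersection property: it also gives the conditions of Section~\ref{subsec:halving}.

\begin{prop}\label{prop:B}
In cases $(C_1)$, $(C_2)$ and $(C_3)$, the polytope $\PP_{\bs,\bt}$ satisfies $(B_1)$ and $(B_2)$.
\end{prop}

\begin{proof}
The faces of $\PP_{\bs,\bt}$ are the $N$-orbits of vertices, edges, $2$-cells and flats of $K$. A block is disjoint from its images under non-trivial elements of $N$, so the edge graph has no loop. Let $vw$ be an edge of $K$, lying in a block $C$, and let $Y$ be an edge, a $2$-cell or a flat. Suppose that $v\in Y$ and $w\in hY$ for some $h\in N$. Let $X$ be $Y$ if $Y$ is a flat, and a block containing $Y$ otherwise. Then $C$ meets $X$ and $hX$, so $h\in\Lambda_X$ by Theorem~\ref{thm:key}. Hence $hY=Y$, and by convexity $Y$ contains the edge $vw$. This gives $(B_1)$ when $Y$ is an edge, and $(B_2)$ in the other cases.
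\end{proof}

All these polytopes can therefore be halved. For the type $\{4,4,4\}$, the result is again locally toroidal.

\begin{coro}
Let $s\geq7$ and $t\geq3$. Then $H(\{\{4,4\}_{(s,0)},\{4,4\}_{(t,0)}\})$ is an infinite regular hypertope whose diagram is a star with three edges labelled $4$. Its residues of rank three with connected diagram are toroidal maps of type $\{4,4\}$.
\end{coro}

\begin{proof}
By Theorem~\ref{thm:large}, Proposition~\ref{prop:B} and \cite{PT}, it is an infinite regular hypertope. The generators $\rho_0\rho_1\rho_0$, $\rho_1$ and $\rho_3$ commute, and the product of each with $\rho_2$ has order $4$. Each maximal parabolic subgroup containing $\rho_2$ lies in the stabilizer of a facet or of a vertex of the polytope. The corresponding residues are thus finite regular polyhedra of type $\{4,4\}$, and so they are toroidal.
\end{proof}

\end{document}
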